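\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lm}[thm]{Lemma}

\newcommand{\C}{\mathbb{C}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\Res}{Res}

\title{\textbf{Preimages of Non-Linear Divisors by Endomorphisms of the Projective Space}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Totally invariant prime divisors of the complex projective space are now known to be hyperplanes. We measure how far the other prime divisors are from being totally ramified. If $X$ is not a hyperplane and $f$ is any endomorphism of algebraic degree $q\geq 2$, then the reduced preimage of $X$ has more than one quarter of the degree of $f^{*}X$, and the components of multiplicity one in $f^{*}X$ have total degree at least $\deg X$. Both bounds are optimal. In any codimension, the preimage of a non-linear subvariety has degree at least $q/2+1$, which is optimal up to an additive error of $2$.
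\end{abstract}

\section{Introduction}

Throughout the paper, $f$ is an endomorphism of the complex projective space $\p^{n}$, $n\geq 2$, given by forms of degree $q\geq 2$ without common zero. We call $q$ the algebraic degree of $f$. The preimage $f^{-1}(X)$ of a subvariety always carries its reduced structure, and $X$ is totally invariant when $f^{-1}(X)=X$. The following statement, which appears in \cite{bcs} with an incomplete proof, was open until recently.

\begin{thm}[{\cite{lm}}]\label{thmlin}
An irreducible totally invariant subvariety of $\p^{n}$ is linear.
\end{thm}

Smooth divisors were treated by Cerveau--Lins Neto \cite{cln} and Beauville \cite{beauville}. H\"oring \cite{horing} completed the case of divisors of $\p^{3}$ by means of logarithmic differentials. Extending his method, Mabed \cite{mabed} showed that a totally invariant prime divisor of degree $d$, with singular locus of dimension $l$, satisfies $d<\binom{n}{l+1}^{1/(n-l-1)}+1$, and he settled the case of isolated singularities. Broustet and H\"oring \cite{bh} dealt with normal divisors and with $\p^{4}$. A proof of Theorem \ref{thmlin} in full was then presented by Luo and Meng \cite{lm}. Matsuzawa and Yoshikawa \cite{my} gave a second one, and showed that totally invariant closed sets are unions of coordinate subspaces.

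These results exclude one extreme situation, and the recent ones rely on the iterates of $f$. Here we drop the invariance and ask how small $f^{-1}(X)$ can be, for a single map $f$ and an arbitrary non-linear $X$. For a prime divisor of degree $d$, the ramification formula gives $\deg f^{-1}(X)\geq (d-n-1)q+n+1$. This does not grow with $q$ in the range $d\leq n+1$, which is where the difficulty of Theorem \ref{thmlin} lies. We prove three theorems, whose bounds do not depend on $n$ or on the singularities of $X$.

\begin{thm}\label{thmA}
Let $X\subset\p^{n}$ be a prime divisor of degree $d\geq 2$. Then
\[
\deg f^{-1}(X)>\frac{q+3}{4}\,d>\frac14\deg f^{*}X .
\]
For no $n\geq 2$ can the constant $1/4$ be replaced by a larger one.
\end{thm}

In particular, the fibre over a general point of $X$ has more than $\frac14\deg f$ points. For the proof we pull back a general tangent hyperplane of $X$. The curvature of $X$ turns each point of ramification index $e$ into a singularity of type $A_{e-1}$, and Varchenko's semicontinuity theorem bounds the total Milnor number of these singularities. Singularities of preimages of curves were used by Amerik and Campana \cite{ac} to study completely ramified points in the plane.

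\begin{thm}\label{thmB}
Let $X\subset\p^{n}$ be a prime divisor of degree $d\geq 2$. The components of multiplicity one in $f^{*}X$ have total degree at least $d$. For all $n\geq 2$ and $q\geq 2$ there is a pair $(f,X)$ for which equality holds.
\end{thm}

Thus $f$ is always \'etale at some point over the general point of $X$. The proof uses the same construction, followed by B\'ezout's theorem. A totally invariant prime divisor satisfies $f^{*}X=qX$, so each of the two theorems contains the divisorial case of Theorem \ref{thmlin}, and with it the bound of \cite{mabed}.

\begin{thm}\label{thmC}
Let $X\subset\p^{n}$ be an irreducible subvariety of any codimension and of degree $d\geq 2$. Then
\[
\deg f^{-1}(X)\geq 1+\Big(1-\frac1d\Big)q\geq \frac q2+1 .
\]
In every dimension and codimension, and for every even $q$, there is such a pair $(f,X)$ with $\deg f^{-1}(X)=q/2+3$.
\end{thm}

This is an effective form of Theorem \ref{thmlin}, which one recovers by applying it to the iterates of $f$. Its proof follows the strategy of \cite{lm}. For divisors the additive constant can be made exact.

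\begin{cor}\label{cormin}
Assume $q\geq 4$ and let $X$ be a prime divisor which is not a hyperplane. Then $\deg f^{-1}(X)\geq q/2+3$. Equality occurs for every even $q$, and only when $X$ is a quadric of rank three.
\end{cor}

We do not know whether Theorem \ref{thmA} holds in higher codimension. This question is discussed in the conclusion.

\section{Bound of the degree of the preimage}\label{secbound}

Let $X$ be a prime divisor of degree $d\geq 2$. We write
\[
f^{*}X=\sum_{i}e_{i}Y_{i},\qquad Y=f^{-1}(X)=\bigcup_i Y_{i},\qquad \delta=\deg Y,\qquad \delta_{1}=\sum_{e_{i}=1}\deg Y_{i},
\]
where the $Y_{i}$ are distinct prime divisors. Let $\gamma:X_{reg}\to X^{\vee}$ be the Gauss map to the dual variety, and set
\[
m=\dim X^{\vee}+1 .
\]
Since $X$ is not a hyperplane, we have $2\leq m\leq n$. By biduality, the closure of a general fibre of $\gamma$ is a linear space of dimension $n-m$ (see for instance \cite{fp}).

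We start by recalling Varchenko's bound. The spectrum of an isolated hypersurface singularity is a finite multiset of rational numbers, which is empty at a smooth point. We normalize it so that the spectrum of $z_{1}^{b_{1}}+\dots+z_{m}^{b_{m}}$ consists of the numbers $\sum_a k_{a}/b_{a}$ with $1\leq k_{a}\leq b_{a}-1$. No other example will be needed.

\begin{prop}[{\cite{varchenko}, see also \cite[Thm 3.1]{castor}}]\label{propvar}
Let $Z\subset\p^{m}$ be a hypersurface of degree $q$ with isolated singularities, and let $\alpha\in\mathbb R$. The singular points of $Z$ have, all together, at most as many spectral numbers in the open interval $(\alpha,\alpha+1)$ as $z_{1}^{q}+\dots+z_{m}^{q}$.
\end{prop}

The following lemma produces the hypersurface to which this will be applied.

\begin{lm}\label{keylm}
There exist a hypersurface $Z\subset\p^{m}$ of degree $q$ with isolated singularities and pairwise disjoint finite sets $\Gamma_{i}\subset Z$ such that:
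\begin{description}
\item[(i)] $\#\Gamma_{i}=q^{m-1}\deg Y_{i}/d$;
\item[(ii)] at each point of $\Gamma_{i}$, there are local analytic coordinates in which $Z$ has the equation $t^{e_{i}}+w_{1}^{2}+\dots+w_{m-1}^{2}=0$.
\end{description}
\end{lm}

\begin{proof}
Fix a dense open set $U\subset X_{reg}$ on which $\gamma$ has rank $m-1$, and over which $Y$ is smooth and $Y\to X$ is \'etale. Let $H$ be a general point of $X^{\vee}$, viewed as a hyperplane, and let $\Lambda$ be the closure of $\gamma^{-1}(H)$. It is a linear space of dimension $n-m$ which meets $U$. We put
\[
C_{i}=Y_{i}\cap f^{-1}(\Lambda\cap U).
\]
These sets are pairwise disjoint. We shall take for $Z$ a general linear section of the divisor $f^{*}H$.

\emph{Step 1: the singular locus of $f^{*}H$ has dimension at most $n-m$.} Consider the closed set
\[
I=\{(y,H')\in\p^{n}\times(\p^{n})^{\vee}\ |\ f(y)\in H',\ \operatorname{Im}d_{y}f\subset T_{f(y)}H'\}.
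\]
Its fibre over $H'$ is the singular locus of the scheme $f^{*}H'$. As $f$ is finite, the locus $R_{j}$ where $df$ has rank $n-j$ has dimension at most $n-j$, by \cite[Prop.~III.10.6]{hartshorne}. The fibre of $I$ over a point of $R_{j}$ is a projective space of dimension $j-1$. Hence $\dim I\leq n-1$, and the fibre of $I$ over a general point of $X^{\vee}$ has dimension at most $(n-1)-(m-1)$.

\emph{Step 2: the equation of $f^{*}H$ along $C_{i}$.} Let $y\in C_{i}$ and $x=f(y)$. Choose affine coordinates $v_{1},\dots,v_{n}$ centred at $x$ with
\[
H=\{v_{n}=0\},\qquad \Lambda=\{v_{1}=\dots=v_{m-1}=v_{n}=0\}.
\]
Near $x$, the divisor $X$ is a graph $v_{n}=\varphi(v_{1},\dots,v_{n-1})$. Since $H$ is tangent to $X$ along $\Lambda$, we can write $\varphi=\sum_{a,b<m}\varphi_{ab}v_{a}v_{b}$ with $(\varphi_{ab})$ a symmetric matrix of holomorphic functions. The Hessian of $\varphi$ at the origin has the same rank as $d_{x}\gamma$, namely $m-1$, so this matrix is invertible. By the Morse lemma with parameters,
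\[
\varphi=s_{1}^{2}+\dots+s_{m-1}^{2},
\]
where $s_{1},\dots,s_{m-1},v_{m},\dots,v_{n-1}$ are local coordinates on $X$ in which $\Lambda=\{s=0\}$.

The function $v_{n}-\varphi$ is a reduced equation of $X$. Its pull-back is therefore $t^{e_{i}}$, for a suitable reduced equation $t$ of the smooth germ $(Y,y)$. Put $w_{a}=s_{a}\circ f$. As $Y\to X$ is \'etale at $y$, the functions $t,w_{1},\dots,w_{m-1},v_{m}\circ f,\dots,v_{n-1}\circ f$ are local coordinates on $\p^{n}$ at $y$. In these coordinates
\begin{equation}\label{eqlocal}
v_{n}\circ f=t^{e_{i}}+w_{1}^{2}+\dots+w_{m-1}^{2},\qquad C_{i}=\{t=w_{1}=\dots=w_{m-1}=0\}.
\end{equation}

\emph{Step 3: the linear section.} By the projection formula, $Y_{i}\to X$ has degree $q^{n-1}\deg Y_{i}/d$. The map $C_{i}\to\Lambda\cap U$ is an \'etale cover of the same degree. So the closure $\overline{C_{i}}$ has pure dimension $n-m$, and the projection formula gives
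\[
q^{n-m}\deg\overline{C_{i}}=q^{n-1}\deg Y_{i}/d .
\]
Let $P\subset\p^{n}$ be a general linear space of dimension $m$, and set $Z=f^{*}H\cap P$ and $\Gamma_{i}=C_{i}\cap P$. By Step 1 and Bertini's theorem, $Z$ has isolated singularities. Moreover $P$ meets $\overline{C_{i}}$ transversally, and only at points of $C_{i}$. This gives (i). By transversality, $t,w_{1},\dots,w_{m-1}$ restrict to local coordinates on $P$ at these points, so (ii) follows from \eqref{eqlocal}.
\end{proof}

Since $\sum e_{i}\deg Y_{i}=qd$, property (i) yields
\begin{equation}\label{eqcount}
\sum_{i}e_{i}\,\#\Gamma_{i}=q^{m},\qquad \sum_{i}\#\Gamma_{i}=\frac{q^{m-1}\delta}{d},\qquad \sum_{e_{i}=1}\#\Gamma_{i}=\frac{q^{m-1}\delta_{1}}{d}.
\end{equation}
We now bound the singularities of $Z$ in two ways. Define
\[
N_{m}(q)=\#\Big\{(k_{1},\dots,k_{m})\in\{1,\dots,q-1\}^{m}\ \Big|\ \big|k_{1}+\dots+k_{m}-\tfrac{mq}{2}\big|<\tfrac q2\Big\}.
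\]

\begin{prop}\label{propineq}
We have
\begin{equation}\label{eqA}
\delta\geq dq\Big(1-\frac{N_{m}(q)}{q^{m}}\Big)
\end{equation}
and
\begin{equation}\label{eqB}
\delta_{1}\geq dq\Big(1-\Big(1-\frac1q\Big)^{m-1}\Big).
\end{equation}
\end{prop}

\begin{proof}
At a point of $\Gamma_{i}$, the spectrum of $Z$ consists of the $e_{i}-1$ numbers
\[
\frac{m-1}{2}+\frac{j}{e_{i}},\qquad 1\leq j\leq e_{i}-1 .
\]
They all lie in the open interval $(\frac{m-1}{2},\frac{m+1}{2})$. This interval contains $N_{m}(q)$ spectral numbers of $z_{1}^{q}+\dots+z_{m}^{q}$. Proposition \ref{propvar} and \eqref{eqcount} give
\[
q^{m}-\frac{q^{m-1}\delta}{d}=\sum_{i}(e_{i}-1)\,\#\Gamma_{i}\leq N_{m}(q),
\]
which is \eqref{eqA}.

For \eqref{eqB} we use the polar count behind Teissier's class formula \cite{teissier}. Let $F$ be the equation of $Z$, and let $F_{1},\dots,F_{m-1}$ be general linear combinations of its partial derivatives. The partial derivatives have finitely many common zeros, so the scheme $\{F=F_{1}=\dots=F_{m-1}=0\}$ is finite. Its length is $q(q-1)^{m-1}$.

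Consider a point of $\Gamma_{i}$ with $e_{i}\geq 2$, and let $\mathfrak m$ be its maximal ideal. The local ideal $\mathfrak a$ of our scheme is contained in the Jacobian ideal $J=(t^{e_{i}-1},w_{1},\dots,w_{m-1})$, whose colength is $e_{i}-1$. We have $F\in\mathfrak mJ$. If $\mathfrak a$ were equal to $J$, Nakayama's lemma would show that $J$ is generated by $m-1$ elements, although it has height $m$. So $\mathfrak a$ has colength at least $e_{i}$. Summing over these points, we get
\[
q^{m}-\frac{q^{m-1}\delta_{1}}{d}=\sum_{e_{i}\geq 2}e_{i}\,\#\Gamma_{i}\leq q(q-1)^{m-1},
\]
which is \eqref{eqB}.
\end{proof}

It remains to estimate the numbers $N_{m}(q)$.

\begin{lm}\label{lmN}
We have
\[
N_{2}(q)=\begin{cases}(3q^{2}-6q+4)/4&\text{if $q$ is even,}\\ (3q^{2}-4q+1)/4&\text{if $q$ is odd.}\end{cases}
\]
Moreover $N_{m}(q)\leq(q-1)^{m-2}N_{2}(q)$ and $N_{m}(q)\leq 3q^{m}/\sqrt m$ for all $m\geq 2$.
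\end{lm}

\begin{proof}
Put $k=\lfloor q/2\rfloor$. An integer $s$ can be written as $k_{1}+k_{2}$ with $1\leq k_{1},k_{2}\leq q-1$ in $\max(0,q-1-|s-q|)$ ways. Summing over $|s-q|<q/2$, we find $N_{2}(2k)=3k^{2}-3k+1$ and $N_{2}(2k+1)=3k^{2}+k$. These are the stated values.

Now fix $k_{3},\dots,k_{m}$. The sum $k_{1}+k_{2}$ must lie in an open interval of length $q$, whose endpoints are integers when $q$ is even. This interval contains at most $q-1$ integers if $q$ is even, and at most $q$ if $q$ is odd. In both cases this is the number of integers $s$ with $|s-q|<q/2$, and these are the integers with the most representations. So there are at most $N_{2}(q)$ choices for $(k_{1},k_{2})$.

Finally write $k_{a}=r_{a}+k\varepsilon_{a}$ with $1\leq r_{a}\leq k$ and $\varepsilon_{a}\in\{0,1\}$. Once the $r_{a}$ are fixed, $\sum\varepsilon_{a}$ lies in an open interval of length $q/k\leq 3$, so it takes at most three values. Hence $N_{m}(q)\leq 3k^{m}\binom{m}{\lfloor m/2\rfloor}\leq 3(2k)^{m}/\sqrt m$.
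\end{proof}

\begin{proof}[Proof of the inequalities in Theorems \ref{thmA} and \ref{thmB}]
Lemma \ref{lmN} gives, for both parities of $q$,
\[
\frac{N_{m}(q)}{q^{m}}\leq\frac{N_{2}(q)}{q^{2}}\leq\frac{3q^{2}-4q+1}{4q^{2}} .
\]
By \eqref{eqA} we obtain
\begin{equation}\label{eqmain}
\delta\geq\frac d4\Big(q+4-\frac1q\Big)>\frac{q+3}{4}\,d .
\end{equation}
Since $m\geq 2$, inequality \eqref{eqB} gives $\delta_{1}\geq d$.
\end{proof}

\section{The extremal cases}

In this section we give the examples announced in the three theorems, and we prove Corollary \ref{cormin}. The first example combines Heron's formula with a Kummer cover. Such covers were used by Hirano \cite{hirano} to construct plane curves with many singular points.

\begin{prop}\label{propheron}
Let $q=2k$ be even and let $1\leq r\leq n-1$. There exist an endomorphism $f$ of $\p^{n}$ of algebraic degree $q$ and an irreducible quadric $X\subset\p^{n}$ of dimension $r$ with $\deg f^{-1}(X)=k+3$.
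\end{prop}

\begin{proof}
The quadratic form
\[
h=2(x_{0}x_{1}+x_{1}x_{2}+x_{2}x_{0})-x_{0}^{2}-x_{1}^{2}-x_{2}^{2}
\]
has rank three, and
\[
h(a^{2},b^{2},c^{2})=(a+b+c)(-a+b+c)(a-b+c)(a+b-c).
\]
Consider
\[
f=\big((y_{1}^{k}+y_{2}^{k})^{2}:(y_{0}^{k}+y_{2}^{k})^{2}:(y_{0}^{k}+y_{1}^{k})^{2}:y_{3}^{q}:\dots:y_{n}^{q}\big).
\]
These forms have no common zero, and
\[
h\circ f=16\,(y_{0}y_{1}y_{2})^{k}\,(y_{0}^{k}+y_{1}^{k}+y_{2}^{k}).
\]
Take $X=\{h=0\}\cap\{x_{j}=0,\ j\geq r+2\}$. Its preimage is the hypersurface $y_{0}y_{1}y_{2}(y_{0}^{k}+y_{1}^{k}+y_{2}^{k})=0$ of the linear space $\{y_{j}=0,\ j\geq r+2\}$.
\end{proof}

For $r=n-1$, the ratio $\deg f^{-1}(X)/\deg f^{*}X=(k+3)/4k$ tends to $1/4$. This completes the proof of Theorem \ref{thmA}. In this example the curve $Z$ of Lemma \ref{keylm} has $3k$ points of type $A_{k-1}$. Their total Milnor number $3k(k-1)$ is one less than $N_{2}(2k)$, which is also Persson's bound \cite{persson} for curves of degree $2k$ with simple singularities.

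The second example uses the symmetric products of Ueda \cite{ueda}. It completes the proof of Theorem \ref{thmB}.

\begin{prop}
Identify $\p^{n}$ with the $n$-th symmetric power of $\p^{1}$. Let $f$ be induced by $z\mapsto z^{q}$, and let $X$ be the discriminant, a prime divisor of degree $2n-2$. Then $f$ has algebraic degree $q$, and $X$ is the only component of multiplicity one in $f^{*}X$.
\end{prop}

\begin{proof}
The hyperplane $H_{\infty}$ of divisors containing $\infty$ satisfies $f^{*}H_{\infty}=qH_{\infty}$. So the algebraic degree is $q$, and $H_{\infty}$ is not a component of $f^{*}X$. Outside $H_{\infty}$, the equation of $X$ is $\Delta=\prod_{a<b}(z_{a}-z_{b})^{2}$, and
\[
\Delta\circ f=\Delta\cdot G^{2},\qquad G=\prod_{a<b}\frac{z_{a}^{q}-z_{b}^{q}}{z_{a}-z_{b}} .
\]
The polynomial $G$ is symmetric, so it is a regular function on $\p^{n}\setminus H_{\infty}$. It does not vanish at the general point of $X$.
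\end{proof}

\begin{proof}[Proof of Corollary \ref{cormin}]
If $d\geq 3$, then \eqref{eqmain} gives $\delta\geq\frac34(q+4-\frac1q)>\frac q2+3$. So assume that $X$ is a quadric. Its rank is then $m+1$.

Suppose first that $m\geq 3$. By \eqref{eqA} and Lemma \ref{lmN}, we have $\delta\geq 2q-2(q-1)N_{2}(q)/q^{2}$. For $q=4$ this equals $43/8>5$. For $q\geq 5$ it is at least
\[
\frac q2+\frac72-\frac{5}{2q}+\frac{1}{2q^{2}}>\frac q2+3 .
\]

Suppose now that $m=2$. If $q$ is even, \eqref{eqA} reads $\delta\geq\frac q2+3-\frac2q$. Since $\delta$ is an integer and $q\geq 4$, we get $\delta\geq\frac q2+3$. Equality is attained in Proposition \ref{propheron}.

Finally let $m=2$ and $q=2k+1\geq 5$. We have $e_{i}<2q$ for all $i$, since otherwise $\delta=1$, contrary to \eqref{eqmain}. So all the spectral numbers $\frac12+\frac{j}{e_{i}}$ lie in $(\alpha,\alpha+1)$ for $\alpha=\frac12+\frac1{2q}=\frac{k+1}{q}$. For this interval, the $k$ pairs with $k_{1}+k_{2}=k+1$ are removed from the count defining $N_{2}(q)$, and no pair is added. Proposition \ref{propvar} and \eqref{eqcount} now give $q^{2}-q\delta/2\leq 3k^{2}$, that is,
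\[
\delta\geq k+\frac72-\frac{3}{2q}>k+3 .
\]
Hence $\delta\geq k+4>\frac q2+3$.
\end{proof}

\section{The higher codimension case}

We turn to Theorem \ref{thmC}. Let $X$ be irreducible of degree $d\geq 2$ and of dimension $r$, so that $1\leq r\leq n-1$. Put $Y=f^{-1}(X)$ and $\delta=\deg Y$. The map $f$ is finite and flat, so every component of $Y$ has dimension $r$ and maps onto $X$. We fix a dense open set $U\subset X_{reg}$ over which $Y$ is smooth and $Y\to X$ is \'etale.

The plan is that of Luo and Meng \cite{lm}. One finds a linear relation on a single fibre, turns it by duality into a section vanishing on the other fibres over a linear section of $X$, and concludes by B\'ezout's theorem. In \cite{lm}, the variety is totally invariant and the degree of the section is an unspecified constant. We shall see that no invariance is needed, and that this degree can be taken to be $\delta-1$.

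We begin with the relation, which is a version of \cite[Lemma 3.1]{lm}.

\begin{lm}\label{lmtrace}
Let $x\in U$, and let $\ell_{1},\dots,\ell_{r}$ be linear forms defining a linear space which meets $X$ transversally at $x$. Denote by $e_{y}\geq 1$ the local degree of $f$ at $y$. For every $\eta\in H^{0}(\p^{n},\Omega^{r}_{\p^{n}}(rq))$ we have
\[
\sum_{y\in f^{-1}(x)}e_{y}\Res_{y}\frac{\eta|_{Y}}{f^{*}\ell_{1}\cdots f^{*}\ell_{r}}=0 .
\]
\end{lm}

\begin{proof}
The trace of a holomorphic form under a finite map of manifolds is holomorphic \cite{griffiths}. Hence the trace of $\eta$ is a global section of $\Omega^{r}_{\p^{n}}(r)$, and it is zero by Bott's formula. Choose a linear form $\ell_{0}$ with $\ell_{0}(x)\neq 0$, and put $\omega=\eta/(f^{*}\ell_{0})^{r}$ and $u_{a}=\ell_{a}/\ell_{0}$. The trace of $\omega$ is zero as well.

Complete $u=(u_{1},\dots,u_{r})$ to local coordinates $(u,v)$ at $x$ with $X=\{v=0\}$. Near each $y\in f^{-1}(x)$ there are local coordinates $(u\circ f,t)$ with $Y=\{t=0\}$. Write $\omega|_{Y}=a_{y}(u)\,du_{1}\wedge\dots\wedge du_{r}$ near $y$. The residue in the statement is $a_{y}(0)$.

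Choose a vector $v^{0}$ such that the slice $\{(u,sv^{0})\}$ is not contained in the branch divisor of $f$. On this slice, the equation of the branch divisor has the form $s^{k}b(u,s)$ with $b(\cdot,0)\not\equiv 0$. Let $B$ be a small ball in the $u$-space, close to the origin, on whose closure $b(\cdot,0)$ does not vanish. For small $s\neq 0$, the set $B_{s}=B\times\{sv^{0}\}$ avoids the branch divisor. Its preimage near $y$ is therefore a union of $e_{y}$ graphs $t=\tau(u)$ over $B$.

When $s\to 0$, the maps $\tau$ tend to zero uniformly, because $f$ is proper and $f^{-1}(X)=\{t=0\}$. By Cauchy's estimates, so do their derivatives on compact subsets of $B$. The restriction to $B_{s}$ of the trace of $\omega$ is the sum of the restrictions of $\omega$ to all these graphs. It therefore tends to $\sum_{y}e_{y}a_{y}(u)\,du_{1}\wedge\dots\wedge du_{r}$. So $\sum e_{y}a_{y}$ vanishes on $B$, and hence identically.
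\end{proof}

Fix a component $Y_{1}$ of $Y$ and a resolution $\nu:W\to Y_{1}$. Let $A$ be the pull-back to $W$ of a hyperplane. It is nef and big, and $A^{r}=\deg Y_{1}$.

\begin{lm}\label{lmadj}
There is a form $g'$ of degree $\delta-1$, not identically zero on $Y_{1}$, with the following property. For every integer $j$ and every $\sigma\in H^{0}(W,K_{W}+jA)$, some $\eta\in H^{0}(\p^{n},\Omega^{r}_{\p^{n}}(j+\delta-1))$ restricts to $g'\sigma$ on $Y_{1}$ and to zero on the other components of $Y$.
\end{lm}

\begin{proof}
In general coordinates, the projection $\pi=(y_{0}:\dots:y_{r+1})$ maps $Y$ finitely and birationally onto a reduced hypersurface $Y'=\{g=0\}$ of degree $\delta$ in $\p^{r+1}$. Moreover $g'=\partial g/\partial y_{r+1}$ vanishes identically on no component of $Y'$. By adjunction, $\omega_{Y'}(r+2-\delta)$ is trivialized by the Poincar\'e residue $\theta/g'$, where
\[
\theta=\sum_{a=0}^{r}(-1)^{a}y_{a}\,dy_{0}\wedge\dots\wedge\widehat{dy_{a}}\wedge\dots\wedge dy_{r}.
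\]
We have natural inclusions $(\pi\nu)_{*}\omega_{W}\subset\omega_{\pi(Y_{1})}\subset\omega_{Y'}$, the second one being the extension by zero. So $\sigma$, extended by zero, equals $w\,\theta/g'$ for a section $w$ of $\cO_{Y'}(j+\delta-r-2)$. As $r+1\geq 2$, this section is the restriction of a homogeneous polynomial, which we still call $w$. Then $\eta=w\theta$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
The examples are those of Proposition \ref{propheron}. For the inequality we may assume $\delta\leq q$. Shrink $U$ so that, at the points of $Y_{1}$ over $U$, the map $\nu$ is an isomorphism and $g'$ does not vanish. A general linear space $\{\ell_{1}=\dots=\ell_{r}=0\}$ meets $X$ transversally in $d$ points $x_{1},\dots,x_{d}$ of $U$. The sections $G_{a}=\nu^{*}f^{*}\ell_{a}\in H^{0}(W,qA)$ then cut out a reduced finite scheme
\[
S=S_{1}\sqcup\dots\sqcup S_{d},\qquad S_{i}=(f\nu)^{-1}(x_{i}),\qquad \#S_{i}=q^{r}\deg Y_{1}/d .
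\]
Put $M=(\delta-1)A$. Define $p\in H^{0}(S,M|_{S})$ by $p(y)=e_{y}g'(y)$ for $y\in S_{1}$, and $p=0$ on $S\setminus S_{1}$. We apply Lemma \ref{lmadj} with $j=rq-\delta+1$, and then Lemma \ref{lmtrace} at $x_{1}$. This gives
\begin{equation}\label{eqres}
\sum_{y\in S}\Res_{y}\frac{p\,\sigma}{G_{1}\cdots G_{r}}=0\qquad\text{for all }\sigma\in H^{0}(W,K_{W}+rqA-M).
\end{equation}

Since $\delta-1<q$, the Kawamata--Viehweg theorem gives $H^{i}(W,M-iqA)=0$ for $1\leq i\leq r-1$. The Koszul complex of $G_{1},\dots,G_{r}$, twisted by $M$, therefore yields an exact sequence
\[
H^{0}(W,M)\longrightarrow H^{0}(S,M|_{S})\overset{\partial}{\longrightarrow}H^{r}(W,M-rqA).
\]
Under Serre duality, $\partial p$ is, up to a non-zero constant, the linear form in $\sigma$ on the left of \eqref{eqres} (see \cite[Ch.~5]{gh}). So $\partial p=0$, and $p$ extends to a section $\widetilde p\in H^{0}(W,M)$. This section is non-zero on $S_{1}$ and vanishes on $S\setminus S_{1}$.

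The linear system spanned by the $G_{a}$ has the finite base locus $S$. Hence $r-1$ general members meet the divisor of $\widetilde p$ in a finite set, which contains $S\setminus S_{1}$. We conclude that
\[
\Big(1-\frac1d\Big)q^{r}\deg Y_{1}\leq M\cdot(qA)^{r-1}=(\delta-1)\,q^{r-1}\deg Y_{1}. \qedhere
\]
\end{proof}

\section{Conclusion}

We end with two consequences and with what remains open. The bound of \cite{mabed} improves as the singular locus of $X$ gets smaller. Ours behave in the same way: when the singular locus has large codimension, most of $f^{*}X$ is reduced.

\begin{cor}
Let $X\subset\p^{n}$ be a prime divisor of degree $d\geq 2$. Let $l$ be the dimension of its singular locus, with $l=-1$ if $X$ is smooth. Then, in the notation of Section \ref{secbound},
\[
\delta\geq\Big(1-\frac{3}{\sqrt{n-l-1}}\Big)dq,\qquad \delta_{1}\geq\Big(1-\Big(1-\frac1q\Big)^{n-l-2}\Big)dq .
\]
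\end{cor}

\begin{proof}
By Proposition \ref{propineq} and Lemma \ref{lmN}, it is enough to check the well-known inequality $m\geq n-l-1$. Let $\Lambda$ be the closure of a general fibre of the Gauss map. On $\Lambda$, the gradient of the equation of $X$ is a constant vector multiplied by a form of degree $d-1\geq 1$. The zeros of this form are singular points of $X$, so $l\geq\dim\Lambda-1=n-m-1$.
\end{proof}

For small $m$ it is better to use \eqref{eqA} directly. As $q\to\infty$, the factor $1-N_{m}(q)/q^{m}$ tends to the volume of the set of $z\in[0,1]^{m}$ with $|z_{1}+\dots+z_{m}-\frac m2|\geq\frac12$. The first values are given in Table \ref{tab}.

\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|c|c|}
\hline
$\dim X^{\vee}=m-1$ & $1$ & $2$ & $3$ & $4$\\
\hline
Asymptotic lower bound for $\delta/dq$ & $1/4$ & $1/3$ & $77/192$ & $9/20$\\
\hline
\end{tabular}
\caption{}\label{tab}
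\end{table}

For reducible divisors we get a quantitative version of the codimension one case of \cite{my}.

\begin{cor}
Let $D\subset\p^{n}$ be a reduced divisor with
\[
\deg f^{-1}(D)\leq\deg D+\frac{q-1}{2}.
\]
Then $D$ is a union of linearly independent hyperplanes.
\end{cor}

\begin{proof}
The excess $\deg f^{-1}(D)-\deg D$ is additive over the components of $D$, and it is non-negative for a hyperplane. For a prime divisor of degree $d\geq 2$, it is larger than $d(q-1)/4\geq(q-1)/2$ by Theorem \ref{thmA}. So all the components of $D$ are hyperplanes.

Suppose that their equations are dependent, and take a minimal dependent family $\ell_{0},\dots,\ell_{k}$, so that $2\leq k\leq n+1$. Let $\delta'$ be the degree of the preimage of these $k+1$ hyperplanes. As in the treatment of cones in \cite{mabed}, we pass to a smaller projective space. The forms $f^{*}\ell_{1},\dots,f^{*}\ell_{k}$ have no common zero on a general $\p^{k-1}\subset\p^{n}$, so they define an endomorphism of $\p^{k-1}$ of algebraic degree $q$. Its ramification divisor has degree $k(q-1)$, and this is at least $(k+1)q-\delta'$. Hence $\delta'-(k+1)\geq q-1$, a contradiction.
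\end{proof}

Theorems \ref{thmA} and \ref{thmB} give the best constants valid for all non-linear prime divisors. We have not determined the best constant for divisors of a given degree $d\geq 3$, nor the exact minimum in Corollary \ref{cormin} for odd $q$.

The main question left open is whether
\[
\deg f^{-1}(X)>\frac q4\deg X
\]
holds for every non-linear irreducible subvariety. Theorem \ref{thmA} proves it for divisors, and Theorem \ref{thmC} proves it for quadrics of any codimension. In the remaining cases we only have the bound of Theorem \ref{thmC}. The method of Section \ref{secbound} does not apply there, because in codimension at least two the local degree of $f$ is no longer determined by the Milnor number of the pull-back of a tangent hyperplane.

\end{document}
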